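\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Def}[1]{\textbf{\boldmath #1}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\Sigma}
\newcommand{\rr}{{\underline r}}
\newcommand{\qq}{{\underline q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mon}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

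\title[Beck modules and divided powers]{A short proof of the description of Beck modules for divided power algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dokas, Frankland and Ikonicoff described the Beck modules over a divided power algebra over a reduced operad by a list of operations and relations. We give a short proof of their theorem. The semidirect product is built directly as an algebra over Fresse's monad, and its associativity is checked by counting the inputs of a monomial that lie in the module. The proof also shows that the two most complicated relations in the list follow from the others. We then deduce the descriptions of the enveloping ring and of the abelianization functor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Quillen cohomology of an algebra $A$ takes its coefficients in Beck modules, that is, in abelian group objects of the category of algebras over $A$ \cite{Beck,Qui70}. Working with this cohomology for a given kind of algebra therefore begins with a concrete description of those objects. For ordinary algebras over an operad they are the operadic modules, whose structure maps are linear in the module \cite[\S12.3]{LV}.

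\subsubsection*{Divided power algebras}

B.~Fresse \cite{Fre} attached to each reduced operad $\PP$ a monad $\Gamma(\PP)$. Its algebras are the classical divided power algebras when $\PP$ is the commutative operad, and the restricted Lie algebras when $\PP$ is the Lie operad. S.~Ikonicoff \cite{Iko} characterised $\Gamma(\PP)$-algebras by monomial operations $\beta_{x,\rr}$ subject to eight relations.

\subsubsection*{Beck modules}

In positive characteristic, Beck modules over these algebras carry operations that are additive but need not be linear. I.~Dokas determined them in the two classical cases \cite{Dok04,Dok09}. A.~Kmail, J.~Kozak and H.~Miller \cite{KKM} simplified the commutative case and extended it to any commutative ground ring.

The description for a general operad is due to Dokas, Frankland and Ikonicoff \cite[Theorem~5.2]{DFI}, and theirs is the only proof we know in that generality. They write down the operations of $A\oplus M$ on arbitrary inputs $a_i+m_i$ and verify the eight relations. This takes several pages of computation with shuffles and wreath products, and it uses two long module axioms, ($\beta$AM4) and ($\beta$AM9). The aim of this article is to prove the same theorem without that computation.

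\subsection*{Outline and main results}

Section~\ref{sec:mon} contains the background on monomials. In Section~\ref{sec:mod}, we recall the notion of $A$-module from \cite{DFI}, and we give the name \emph{action} to a structure satisfying only four groups of its axioms. Section~\ref{sec:beck} contains the main result.

\begin{theo*}[See Theorem~\ref{thm:main}]
Let $\PP$ be a reduced operad over a field, and let $A$ be a $\Gamma(\PP)$-algebra. Taking the kernel is an equivalence from the category of Beck modules over $A$ to the category of $A$-modules, with inverse the semidirect product $A\ltimes-$. Moreover, every action of $A$ is an $A$-module. In particular, the axioms \textup{($\beta$AM4)} and \textup{($\beta$AM9)} are redundant.
\end{theo*}

The idea is to use only inputs that lie in $A$ or in $M$, and to count those in $M$. This count differs from the degree in $M$: the divided power $\gamma_p(m)$ has one input, whereas the product $m\cdot m$ has two. The count adds up when monomials are composed. Associativity of $A\ltimes M$ thus falls into three cases. With no input in $M$ it is associativity of $A$, with one it is an axiom of the action, and with two or more it reads $0=0$.

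In Sections~\ref{sec:env} and~\ref{sec:kahler}, we derive the other two general theorems of \cite{DFI}.

\begin{theo*}[See Theorems~\ref{thm:env} and~\ref{thm:adj}]
The $A$-modules are the left modules over the enveloping ring $\UU(A)$. The functor $A\ltimes-$ has a left adjoint, which sends $B\to A$ to $\UU(A)\otimes_{\UU(B)}\Omega(B)$.
\end{theo*}

Several ingredients have earlier sources. The overall pattern is the usual one for operadic modules \cite[\S12.3]{LV}, with the count of inputs in place of the degree. Lemma~\ref{lem:basis} is a two-summand variant of Ikonicoff's description of linear maps out of a free algebra \cite[\S3]{Iko}. Lemma~\ref{lem:sq} is the familiar square-zero criterion, of which M.~Hartl and T.~Van~der~Linden proved a general categorical form \cite[\S6]{HV}. The orbit sums are instances of Mackey's double coset formula. Multiplying operations by substitution in a free algebra, as in Section~\ref{sec:env}, is a standard device, which K.~Magidson uses for classical divided powers in \cite[\S6.3]{Mag}.

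We use no result of \cite{DFI}. The only facts about divided powers that we quote are the existence of the monad and the formula for its structure maps (Proposition~\ref{prop:mu}).

\subsection*{Conventions and notations}

We fix a field $\F$ of any characteristic and an operad $\PP$ in $\F$-vector spaces with $\PP(0)=0$. We write $T=\Gamma(\PP)$. The word \emph{algebra} means $T$-algebra, and $A$ is a fixed algebra. Groups act on the left. If $H\le G$ are finite groups and $w$ is an $H$-invariant vector in a representation of $G$, its \Def{transfer} is
\[
\tr_H^Gw=\sum_{g\in G/H}gw.
\]
Transfers are transitive: $\tr_K^G\tr_H^K=\tr_H^G$. References to \cite{DFI} follow the arXiv version.

\section{Recollections on divided power monomials}\label{sec:mon}

In this section, we set up notation for the elements of a free algebra, and we explain how to define a linear map on such elements.

Fresse \cite[\S1.1.18]{Fre} equips the functor
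\[
TV=\bigoplus_{n\ge1}\bigl(\PP(n)\otimes V^{\otimes n}\bigr)^{\Sy_n}
\]
with a monad structure $(\mu,\eta)$. An algebra is a vector space $B$ with a linear map $\xi_B\colon TB\to B$ such that $\xi_B\eta=\id$ and $\xi_B\mu=\xi_B\,T(\xi_B)$.

A \Def{partition} $R=(R_1,\dots,R_s)$ of $[n]=\{1,\dots,n\}$ is a list of disjoint non-empty subsets with union $[n]$. We put $\Sy_R=\prod_i\Sy_{R_i}\le\Sy_n$. A composition $\rr=(r_1,\dots,r_s)$ of $n$ is viewed as a partition into consecutive intervals. We use two ways of cutting a part:
\begin{itemize}
\item $R\circ_i(l,l')$ is obtained by cutting $R_i$ into its first $l$ and its last $l'$ elements;
\item for $S\subseteq R_s$, we put $R^S=(R_1,\dots,R_{s-1},R_s\setminus S,S)$.
\end{itemize}

\begin{defi}
A \Def{symbol} on a vector space $V$ is a tuple $(x,R;v_1,\dots,v_s)$, where $R$ is a partition of $[n]$ into $s$ parts, $x\in\PP(n)^{\Sy_R}$ and $v_i\in V$. It has $s$ \Def{inputs} $v_1,\dots,v_s$, some of which may be equal. The associated \Def{monomial} is
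\[
\mon{x,R;v_1,\dots,v_s}=\tr_{\Sy_R}^{\Sy_n}(x\otimes v_R)\in TV,
\]
where $v_R\in V^{\otimes n}$ has the factor $v_i$ in every position of $R_i$. The \Def{operations} of an algebra $B$ are $\beta_{x,R}(b_1,\dots,b_s)=\xi_B\mon{x,R;b_1,\dots,b_s}$.
\end{defi}

Monomials, and hence operations, obey the following rules, numbered as in \cite[Theorem~3.3]{DFI}.
\begin{itemize}
\item[($\beta$1)] The monomial is unchanged if the parts are reordered along with their inputs, or if $(x,R)$ is replaced by $(\sigma x,\sigma R)$ for $\sigma\in\Sy_n$.
\item[($\beta$2)] Whenever a formula produces an empty part, that part is deleted along with its input. For us this is a convention.
\item[($\beta$3)] Multiplying $v_i$ by $\lambda\in\F$ multiplies the monomial by $\lambda^{|R_i|}$.
\item[($\beta$4)] If $v_i=v_j$ with $i\ne j$, the two parts may be merged. The partition $R$ is then replaced by the merged partition $R'$, and $x$ by $\tr_{\Sy_R}^{\Sy_{R'}}x$.
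\item[($\beta$5)] If $v_i=v+v'$, the monomial equals $\sum_{l+l'=|R_i|}\mon{x,R\circ_i(l,l');\dots,v,v',\dots}$.
\item[($\beta$6)] The monomial is linear in $x$.
\end{itemize}
Rules ($\beta$1), ($\beta$3) and ($\beta$6) are immediate, and ($\beta$4) is the transitivity of transfers. Up to reordering, ($\beta$5) is the case $H=\Sy_R$ of the following formula. If $H\le\Sy_R$ fixes $y\in\PP(n)$, then
\begin{equation}\label{eq:expand}
\mon{\tr_H^{\Sy_R}y,R;v_1,\dots,v_{s-1},v+v'}
=\sum_S\mon{\tr_{H_S}^{\Sy_{R^S}}y,R^S;v_1,\dots,v_{s-1},v,v'}.
\end{equation}
Here $S$ runs over representatives of the $H$-orbits of subsets of $R_s$, and $H_S$ is the stabiliser of $S$. To see this, let $c_S$ be the tensor with $v_i$ on $R_i$ for $i<s$, with $v$ on $R_s\setminus S$, and with $v'$ on $S$. The left side is $\tr_H^{\Sy_n}\sum_{S\subseteq R_s}y\otimes c_S$. Since $h(y\otimes c_S)=y\otimes c_{hS}$ for $h\in H$, the orbit of $S$ contributes $\tr_{H_S}^{\Sy_n}(y\otimes c_S)$. This is the corresponding term on the right.

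\begin{prop}[{\cite[Proposition~3.1.6 and Appendix~A]{Iko}}]\label{prop:mu}
The structure maps of the monad $T$ are given by
\begin{gather}
\eta(v)=\mon{1_\PP,(1);v},\tag{$\beta$7}\\
\mu\bigl\langle x,\rr;\mon{x_1,\qq_1;b_1},\dots,\mon{x_s,\qq_s;b_s}\bigr\rangle
=\mon{\tr_W^{\Sy_Q}z,Q;b_1,\dots,b_s}.\tag{$\beta$8}
\end{gather}
Here each $b_i$ is a list of inputs, and $z=x(x_1^{\times r_1},\dots,x_s^{\times r_s})$ is the operadic composite. The partition $Q$ has one part for each pair $(i,j)$, namely the union of the $r_i$ copies of the $j$-th part of $\qq_i$. The subgroup $W=\prod_i\Sy_{r_i}\wr\Sy_{\qq_i}$ of $\Sy_Q$ permutes the copies of each $x_i$ and acts on each copy through $\Sy_{\qq_i}$.
\end{prop}

We use the same labels for the resulting identities in an algebra:
\[
\beta_{1_\PP,(1)}(b)=b,\qquad
\beta_{x,\rr}\bigl(\beta_{x_1,\qq_1}(b_1),\dots,\beta_{x_s,\qq_s}(b_s)\bigr)=\beta_{\tr_W^{\Sy_Q}z,Q}(b_1,\dots,b_s).
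\]

A symbol on a direct sum $A\oplus M$ is called \Def{pure} if each of its inputs is given either as an element of $A$ or as an element of $M$.

\begin{lemm}\label{lem:basis}
\leavevmode
\begin{enumerate}
\item The space $TV$ is spanned by the monomials with inputs in any given spanning set of $V$.
\item Let $f$ be a function from the pure symbols on $A\oplus M$ to a vector space. Suppose that $f$ obeys \textup{($\beta$1)--($\beta$6)}, where \textup{($\beta$4)} and \textup{($\beta$5)} are only required for two elements of the same summand. Then there is a unique linear map on $T(A\oplus M)$ that sends each pure monomial to the value of $f$ on its symbol.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose an ordered basis of $V$. The group $\Sy_n$ permutes the words of length $n$ in this basis. Each orbit contains exactly one word $e_1^{r_1}\cdots e_s^{r_s}$ with $e_1<\dots<e_s$, and the stabiliser of this word is $\Sy_\rr$. Hence $TV$ is the direct sum, over all such words, of the spaces $\PP(n)^{\Sy_\rr}$, embedded by $x\mapsto\mon{x,\rr;e_1,\dots,e_s}$. Call these symbols \emph{standard}. Since a spanning set contains a basis, (1) follows.

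For (2), use the union of a basis of $A$ and a basis of $M$. By ($\beta$6), there is a unique linear map that agrees with $f$ on standard symbols. Any pure symbol can be rewritten in terms of standard ones: expand the inputs in the basis by ($\beta$3) and ($\beta$5), merge equal inputs by ($\beta$4), and sort by ($\beta$1). These steps are valid both for monomials and for $f$, so the linear map agrees with $f$ on all pure symbols.
\end{proof}

By part (1), a linear map between algebras is a homomorphism as soon as it commutes with the operations on inputs from a spanning set.

\section{Actions, \texorpdfstring{$A$}{A}-modules}\label{sec:mod}

In this section, we state the axioms of \cite[Definition~4.5]{DFI}. We first list those needed to build the semidirect product, and then those that will turn out to be automatic.

\begin{defi}\label{def:action}
An \Def{action} of $A$ on a vector space $M$ assigns an element $\beta_{x,R}(v_1,\dots,v_s)\in M$ to each pure symbol on $A\oplus M$ with exactly one input in $M$, subject to the following axioms.
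\begin{itemize}
\item[(M1)] Rules ($\beta$1), ($\beta$3) and ($\beta$6) hold, and ($\beta$4) and ($\beta$5) hold for inputs in $A$.
\item[(M2)] The operations are additive in the input from $M$.
\item[(M3)] We have $\beta_{x,R}(a_1,\dots,a_{s-1},m)=0$ if $x=\tr_{\Sy_{R^S}}^{\Sy_R}y$ for some $\emptyset\ne S\subsetneq R_s$ and some $y\in\PP(n)^{\Sy_{R^S}}$.
\item[(M4)] We have $\beta_{1_\PP,(1)}(m)=m$. Identity ($\beta$8) holds when the last entry of $b_s$ lies in $M$ and all other entries of $b_1,\dots,b_s$ lie in $A$.
\end{itemize}
A morphism of actions is a linear map that commutes with the operations.
\end{defi}

If $H\le\Sy_R$ fixes $y$, then
\begin{equation}\label{eq:intrans}
\beta_{\tr_H^{\Sy_R}y,R}(a_1,\dots,a_{s-1},m)=0\quad\text{unless $H$ is transitive on $R_s$.}
\end{equation}
Indeed, if $S\subsetneq R_s$ is an orbit, the transfer factors through $\Sy_{R^S}$, and (M3) applies.

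\begin{defi}\label{def:module}
An \Def{$A$-module} is an action that satisfies three further conditions.

\smallskip
\noindent(Ab) The maps $\beta_{x,(n)}\colon M\to M$ are the one-input operations of an algebra structure on $M$ which is \Def{abelian}, meaning that all its operations with two or more inputs vanish.

\smallskip
\noindent($\beta$AM4) Let $R'$ be obtained from $R$ by cutting $R_s$ into pieces $C_1,\dots,C_t$, and let $x\in\PP(n)^{\Sy_{R'}}$. Let $L_k$ consist of the last $k$ elements of $R_s$. Let $E_k\subseteq\Sy_R/\Sy_{R'}$ consist of the cosets of those $\rho$ for which $L_k$ meets at least two of the sets $\rho(C_j)$. Then
\[
\sum_{k=1}^{|R_s|}\beta_{\sum_{\rho\in E_k}\rho x,\,R^{L_k}}(a_1,\dots,a_s,m)=0.
\]

\noindent($\beta$AM9) Let $z$, $Q$, $W$ be as in ($\beta$8), in the case where $x_1=\dots=x_{s-1}=1_\PP$ and $(x_s,\qq_s)=(y,\qq)$ with $\qq=(q_1,\dots,q_u)$. View the last part $X$ of $Q$ as an array with $r_s$ rows of length $q_u$, one for each copy of $y$. Let $L_k$ consist of the last $k$ elements of $X$. For $1\le i\le r_s$ and $1\le j\le q_u$, the \Def{rectangle} $S(i,j)$ consists of the last $j$ elements in each of the last $i$ rows. Then, for $a\in A^{\times(s+u-1)}$,
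\[
\sum_{k=1}^{|X|}\beta_{\tr_W^{\Sy_Q}z,\,Q^{L_k}}(a,m)
=\sum_{S\text{ a rectangle}}\beta_{\tr_{W_S}^{\Sy_{Q^S}}z,\,Q^S}(a,m).
\]
\end{defi}

\begin{rema}
This is \cite[Definition~4.5]{DFI}, with evident misprints in the indices corrected. For instance, the exponent in ($\beta$M3) must be $r_s$. The dictionary is as follows.
\begin{itemize}
\item In \cite{DFI}, the operations are indexed by compositions and have the input from $M$ last. They are extended to all partitions and orderings by ($\beta$1).
\item Axiom (M1), with the convention ($\beta$2), collects ($\beta$A1)--($\beta$A5), ($\beta$M3) and ($\beta$AM6). Axioms (M2) and (M3) are ($\beta$M5) and ($\beta$M4), and the second half of (M4) is ($\beta$AM8).
\item Condition (Ab) is the abelian algebra structure of \cite{DFI} together with ($\beta$AM7). It implies the unit law and the cases $s=1$ of (M1)--(M3).
\item The cosets in $E_k$ are represented in \cite{DFI} by shuffles. In ($\beta$AM9), the partition $R^{ll'}_{\lambda\lambda'}$ is $Q^S$ for $S=S(\lambda',l')$, and the accompanying product of wreath products is $W_S$.
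\end{itemize}
Axiom ($\beta$M4) is printed for a smaller class of transfers than (M3), which is the form used in \cite[Definition~6.1(7)]{DFI}. Both readings give the same modules, because (M3) is the case $a_s=0$ of ($\beta$AM4).
\end{rema}

\section{Beck modules over \texorpdfstring{$A$}{A}}\label{sec:beck}

In this section, we prove the main theorem. We first characterise Beck modules by a vanishing condition, and then compare that condition with the axioms of Section~\ref{sec:mod}.

\begin{defi}
A \Def{split extension} of $A$ is an algebra $B=A\oplus M$ for which the inclusion of $A$ and the projection onto $A$ are homomorphisms. It is \Def{square-zero} if its operations vanish on all pure symbols with at least two inputs in $M$. Morphisms of split extensions are the homomorphisms of the form $\id_A\oplus g$.
\end{defi}

\begin{lemm}\label{lem:sq}
The category of Beck modules over $A$ is equivalent to the category of square-zero extensions of $A$.
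\end{lemm}

\begin{proof}
The zero section of a Beck module $B\to A$ makes it a split extension $A\oplus M$, where $M$ is the kernel. Write $B\times_AB=A\oplus M'\oplus M''$, with two copies of $M$. The addition of $B$ is linear and unital, so it must be
\[
\alpha(a,m',m'')=(a,m'+m'').
\]
Conversely, a split extension for which $\alpha$ is a homomorphism is a commutative monoid over $A$. It is a group, because the homomorphism $(b,b')\mapsto(b,\alpha(b,b'))$ is bijective. Thus the Beck modules are the split extensions for which $\alpha$ is a homomorphism, and the two notions of morphism agree.

We test $\alpha$ on operations with inputs in $A$, $M'$ and $M''$. If one of $M'$, $M''$ does not occur, there is nothing to check, since $\alpha$ restricts to the identity of $B$ on each of the subalgebras $A\oplus M'$ and $A\oplus M''$. If both occur, the operation vanishes in $B\times_AB$, since each projection to $B$ kills one of its inputs. So $\alpha$ is a homomorphism exactly when the corresponding operations vanish in $B$, that is, when $B$ is square-zero.
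\end{proof}

\begin{theo}\label{thm:main}
Every action of $A$ is an $A$-module. The kernel functor is an equivalence from Beck modules over $A$ to $A$-modules. Its inverse sends $M$ to the \Def{semidirect product} $A\ltimes M$, which is the space $A\oplus M$ with the operations
\begin{multline}\label{eq:semi}
\beta_{x,R}(a_1+m_1,\dots,a_s+m_s)=\beta_{x,R}(a_1,\dots,a_s)\\
+\sum_{j=1}^s\ \sum_{\substack{l+l'=|R_j|\\ l'>0}}\beta_{x,R\circ_j(l,l')}(a_1,\dots,a_j,m_j,a_{j+1},\dots,a_s).
\end{multline}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:sq}, we may replace Beck modules by square-zero extensions.

\step{A square-zero extension yields an action.}
In such an extension $B=A\oplus M$, an operation with one input in $M$ takes values in $M$, since the projection kills that input. Axioms (M1) and (M4) are instances of the rules in $B$. Axiom (M2) follows from ($\beta$5), as the terms with $l,l'>0$ have two inputs in $M$. In the situation of (M3), rule ($\beta$4) gives
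\[
\beta_{x,R}(a_1,\dots,a_{s-1},m)=\beta_{y,R^S}(a_1,\dots,a_{s-1},m,m)=0.
\]

\step{An action yields a square-zero extension.}
Let $A$ act on $M$, and put $B=A\oplus M$. Define a function $f$ from pure symbols to $B$ by
\[
f(x,R;v)=
\begin{cases}
\beta_{x,R}(v),\text{ computed in }A,&\text{if no input is in }M,\\
\beta_{x,R}(v),\text{ given by the action},&\text{if one input is in }M,\\
0,&\text{if two or more inputs are in }M.
\end{cases}
\]
We check the hypothesis of Lemma~\ref{lem:basis}(2). The rules listed in (M1) do not change the number of inputs in $M$, so $f$ obeys them. Rule ($\beta$5) for an input in $M$ is (M2) if that is the only input in $M$, and reads $0=0$ otherwise. Rule ($\beta$4) for two inputs in $M$ is (M3) if those are the only inputs in $M$, and reads $0=0$ otherwise. Hence $f$ defines a linear map $\xi\colon TB\to B$. By ($\beta$7) in $A$ and (M4), we have $\xi\eta=\id$.

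By Lemma~\ref{lem:basis}(1), applied twice, $TTB$ is spanned by the elements
\[
w=\mon{x,\rr;u_1,\dots,u_s},
\]
where the $u_i$ are pure monomials. Let $d$ be the total number of inputs in $M$ among $u_1,\dots,u_s$. By ($\beta$8), $\mu(w)$ is a pure monomial with $d$ inputs in $M$. We must show that
\[
\xi\mu(w)=\xi\mon{x,\rr;\xi u_1,\dots,\xi u_s}.
\]
\begin{itemize}
\item If $d=0$, this is ($\beta$8) in $A$.
\item If $d=1$, this is (M4), once the input from $M$ has been moved to the end by ($\beta$1).
\item If $d\ge2$, the left side is zero. Either some $u_i$ has two or more inputs in $M$, and then $\xi u_i=0$, or two of the $u_i$ have one input in $M$ each, and then two of the inputs $\xi u_i$ are in $M$. In both cases the right side is zero.
\end{itemize}
So $(B,\xi)$ is an algebra. The inclusion of $A$ and the projection onto $A$ commute with the operations on pure symbols, so $B$ is a split extension. It is square-zero by construction.

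\step{The two constructions are inverse.}
An algebra structure on $A\oplus M$ is determined by its operations on pure symbols. For a square-zero extension, these amount to the operations of $A$ and the action. For the same reason, $\id_A\oplus g$ is a homomorphism if and only if $g$ is a morphism of actions. To obtain \eqref{eq:semi}, apply ($\beta$5) to each input and discard the terms with two or more inputs in $M$.

\step{Every action is an $A$-module.}
Condition (Ab) holds because $M$ is a subalgebra of the square-zero extension $A\ltimes M$.

In ($\beta$AM4), each term vanishes separately. The set $E_k$ is stable under $G=\Sy_{R^{L_k}}$, and the sum over the $G$-orbit of a coset $\rho\Sy_{R'}$ is $\tr_H^G(\rho x)$, where $H=G\cap\rho\Sy_{R'}\rho^{-1}$. The group $H$ preserves each set $\rho(C_j)$, and $L_k$ meets two of them. So $H$ is not transitive on $L_k$, and \eqref{eq:intrans} applies.

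For ($\beta$AM9), we expand the element
\[
\beta_{\tr_W^{\Sy_Q}z,Q}(a_1,\dots,a_{s+u-2},a_{s+u-1}+m)-\beta_{\tr_W^{\Sy_Q}z,Q}(a_1,\dots,a_{s+u-1})
\]
of $A\ltimes M$ in two ways. Rule ($\beta$5) gives the left side of ($\beta$AM9). Formula \eqref{eq:expand} with $H=W$ gives the expression on the right side, but summed over representatives $S$ of all $W$-orbits of non-empty subsets of $X$. By \eqref{eq:intrans}, only those $S$ on which $W_S$ is transitive contribute. Since $W$ sends rows to rows, such an $S$ has the same number of elements in each row that it meets. Its orbit therefore contains exactly one rectangle, and ($\beta$AM9) follows.
\end{proof}

The case $A=0$ of Lemma~\ref{lem:sq} recovers \cite[Corollary~5.4]{DFI}:

\begin{coro}
The abelian group objects in the category of $\Gamma(\PP)$-algebras are the abelian $\Gamma(\PP)$-algebras.
\end{coro}

\section{The enveloping ring}\label{sec:env}

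In this section, we assemble the operations of an $A$-module into a ring, and we prove \cite[Theorem~6.11]{DFI}.

\begin{defi}\label{def:env}
The vector space $\UU(A)$ is generated by the expressions $\beta_{x,R}(a_1,\dots,a_{s-1},-)$ with $a_i\in A$. The relations are ($\beta$1), ($\beta$6), rules ($\beta$3)--($\beta$5) for the inputs in $A$, axiom (M3), and the \Def{substitution relations}
\[
\beta_{x,\rr}\bigl(\beta_{x_1,\qq_1}(b_1),\dots,\beta_{x_{s-1},\qq_{s-1}}(b_{s-1}),-\bigr)=\beta_{\tr_W^{\Sy_Q}z,Q}(b_1,\dots,b_{s-1},-),
\]
where $z$, $Q$, $W$ are given by ($\beta$8) with $x_s=1_\PP$.
\end{defi}

\begin{theo}\label{thm:env}
The space $\UU(A)$ is a unital ring. For $\lambda\in\F$ and $z$, $Q$, $W$ as in \textup{($\beta$AM9)}, its product satisfies
\[
\beta_{x,\rr}(a,-)\cdot\bigl(\lambda\,\beta_{y,\qq}(b,-)\bigr)=\lambda^{r_s}\beta_{\tr_W^{\Sy_Q}z,Q}(a,b,-).
\]
The category of $A$-modules is equivalent to the category of left $\UU(A)$-modules.
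\end{theo}

\begin{proof}
For a vector space $V$, consider the monomials in $T(V\oplus\F e)$ with inputs in $V\cup\{e\}$. Let $E(V)$ be the span of those with at least one input $e$, and $N(V)$ the span of those with at least two. For $u,w\in E(V)$, let $u\circ w$ be the image of $u$ under the endomorphism of this free algebra that fixes $V$ and sends $e$ to $w$. This product is associative, has unit $e$, and is linear in $u$. Expanding by ($\beta$5) and ($\beta$8) and counting the inputs $e$ shows that:
\begin{itemize}
\item $u\circ w$ lies in $E(V)$, and it lies in $N(V)$ if $u$ or $w$ does;
\item $u\circ(w+w')-u\circ w-u\circ w'$ lies in $N(V)$.
\end{itemize}
Hence $\UU_0(V)=E(V)/N(V)$ is a ring.

The rewriting in the proof of Lemma~\ref{lem:basis} shows that $E(V)$ is presented by the symbols with exactly one input $e$, subject to ($\beta$1), ($\beta$6), and ($\beta$3)--($\beta$5) for inputs in $V$. By ($\beta$4), the subspace $N(V)$ is spanned by the transfers that occur in (M3). So $\UU(A)$ is the quotient of $\UU_0(A)$ by the substitution relations.

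Let $d_0,d_1\colon T(TA\oplus\F e)\to T(A\oplus\F e)$ be the homomorphisms that fix $e$ and send a generator $t\in TA$ to $t$ and to $\xi_A(t)$, respectively. They preserve $\circ$ and the number of inputs $e$. They therefore induce ring maps $\UU_0(TA)\to\UU_0(A)$, with a common section $j$ induced by $\eta$. By Lemma~\ref{lem:basis}(1) and ($\beta$8), the image of $d_0-d_1$ is the span of the substitution relations. This image is an ideal, since
\[
u\cdot(d_0-d_1)(v)=(d_0-d_1)(j(u)\cdot v),
\]
and similarly on the other side. Thus $\UU(A)$ is a ring. The formula for the product follows from ($\beta$3) and ($\beta$8).

Let $M$ be an $A$-module. For $u\in E(A)$ and $m\in M$, define $u\cdot m\in M$ by evaluating $u$ in $A\ltimes M$ at $e=m$. Evaluation kills $N(A)$, respects the substitution relations by (M4), and is additive in $m$ by (M2). As it is a homomorphism, $(u\circ w)\cdot m=u\cdot(w\cdot m)$. So $M$ is a $\UU(A)$-module.

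Conversely, a $\UU(A)$-module $M$ is a vector space through the ring map $\lambda\mapsto\lambda e$. Put $\beta_{x,R}(a,m)=\beta_{x,R}(a,-)\cdot m$. Axioms (M1)--(M3) follow from the relations in $\UU(A)$, from distributivity, and from the equality $\beta_{x,R}(a,-)\cdot(\lambda e)=\lambda^{|R_s|}\beta_{x,R}(a,-)$. For (M4), use a substitution relation for the first $s-1$ inputs, and then compute the product by ($\beta$8). We obtain an action, hence an $A$-module by Theorem~\ref{thm:main}. The two constructions are mutually inverse and have the same morphisms.
\end{proof}

\begin{rema}
The presentation in \cite[Definition~6.1]{DFI} also lists ($\beta$AM4) and ($\beta$AM9). These hold in $\UU(A)$, as one sees by taking $M=\UU(A)$ and $m=1$. That presentation does not list the substitution relations. They have to be included, since no other relation involves the operations of $A$.
\end{rema}

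\section{K\"ahler differentials, Quillen cohomology}\label{sec:kahler}

In this section, we read off the abelianization functor from formula \eqref{eq:semi}, which gives \cite[Theorem~8.2]{DFI}.

\begin{defi}
Let $B$ be an algebra and $M$ a $B$-module. A \Def{derivation} is a linear map $D\colon B\to M$ such that
\[
D\beta_{x,R}(b_1,\dots,b_s)=\sum_{j=1}^s\ \sum_{\substack{l+l'=|R_j|\\ l'>0}}\beta_{x,R\circ_j(l,l')}(b_1,\dots,b_j,Db_j,b_{j+1},\dots,b_s).
\]
The module of \Def{K\"ahler differentials} $\Omega(B)$ is the quotient of the free module $\UU(B)\otimes_\F B$ by these relations for $Db=1\otimes b$. This is the coequalizer of \cite[Definition~7.3]{DFI}.
\end{defi}

\begin{theo}\label{thm:adj}
The functor $(B\to A)\mapsto\UU(A)\otimes_{\UU(B)}\Omega(B)$ is left adjoint to $A\ltimes-$, and this adjunction induces a Quillen pair on simplicial objects. Hence, for a cofibrant simplicial resolution $C_\bullet\to A$, the cotangent complex of $A$ is $\UU(A)\otimes_{\UU(C_\bullet)}\Omega(C_\bullet)$.
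\end{theo}

\begin{proof}
A homomorphism $g\colon B\to A$ induces a ring map $\UU(B)\to\UU(A)$, and so turns an $A$-module $M$ into a $B$-module. By \eqref{eq:semi}, a linear map $g+D\colon B\to A\ltimes M$ is a homomorphism exactly when $D$ is a derivation. This gives natural bijections
\begin{align*}
\Hom_{/A}(B,A\ltimes M)\cong\Der(B,M)&\cong\Hom_{\UU(B)}(\Omega(B),M)\\
&\cong\Hom_{\UU(A)}\bigl(\UU(A)\otimes_{\UU(B)}\Omega(B),M\bigr).
\end{align*}
In the standard model structures \cite[\S II.4]{Qui67}, fibrations and weak equivalences are detected on underlying simplicial sets. On those, the right adjoint is $M\mapsto A\times M$, which preserves both classes. The last assertion is then the definition of the cotangent complex.
\end{proof}

\end{document}
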